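\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Weak solutions of the $p$-Navier-Stokes equations]{A short existence proof for the $p$-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Liu that the $p$-Navier-Stokes equations in $\R^d$, $p\ge d\ge 2$, have a global weak solution for every initial velocity in $L^p$. The Galerkin system is solved in the momentum variable, where it needs no special basis. Compactness of the velocities comes from Rellich's theorem at a fixed time, and strong convergence of their gradients comes from Young's inequality. No time-shift estimate, Aubin-Lions lemma, Leray projection or chain rule for weak solutions is used. The same proof covers the larger range $p(p-1)\ge d\ge 2$.
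\end{abstract}

\maketitle

\section{Introduction}

The Benamou-Brenier formula \cite{bb00} expresses a Wasserstein distance as a least action. Li and Liu \cite{ll18} imposed incompressibility on the action of the Wasserstein-$p$ distance, in the spirit of Arnold \cite{arnold66}, and arrived at a fluid model whose momentum is a power of its velocity. With a $p$-Laplacian viscosity of strength $\nu>0$, their model is the $p$-Navier-Stokes ($p$-NS) system
\begin{gather}\label{eq:pNS}
\left\{
\begin{split}
&\partial_t v_p+v\cdot\nabla v_p=-\nabla\pi+\nu\,\nabla\cdot(|\nabla v|^{p-2}\nabla v),\\
&v_p=|v|^{p-2}v,\qquad \nabla\cdot v=0,\\
&v(\cdot,0)=v_0.
\end{split}
\right.
\end{gather}
The main theorem of \cite{ll18} asserts that \eqref{eq:pNS} has a global weak solution in $\R^d$ when $p\ge d\ge 2$ and $v_0\in L^p(\R^d)$.

The proof in \cite{ll18} starts from a regularized PDE. It obtains compactness from a Sobolev bound for $v_p$, a time-shift estimate and an Aubin-Lions lemma. It then bounds the time derivative of the Leray projection of $v_p$, and identifies the viscous term by a chain rule and the Minty-Browder argument. Liu and Zhang \cite{lz22} gave a second construction through a time-discrete scheme. The work closest to ours is that of Feng, Li, Liu and Xu \cite{fllx23}, who pointed out that \cite{ll18} leaves the solvability of the regularized PDE and the chain rule incompletely justified. For bounded smooth domains and the symmetric $p$-Laplacian, they build a Schauder basis from a high order elliptic problem and show that the Galerkin mass matrix never degenerates. They then prove a time-shift estimate and establish the chain rule by finite differences.

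We also use Galerkin approximations, but three observations remove most of this work.

First, with the momentum as the unknown, the Galerkin system is an ODE with a continuous right-hand side. Any finite dimensional spaces of test fields with dense union will do, and no mass matrix appears.

Second, the equation shows directly that the momenta, tested against divergence free fields, converge at \emph{every} time. By strict monotonicity, a divergence free velocity is determined by these pairings. Rellich's theorem at a fixed time and dominated convergence then give compactness in space-time, with no estimate of time shifts or of $\nabla v_p$.

Third, the viscous term can be identified from a lower bound for the energy of the limit, and this bound is Young's inequality integrated in time. Only lower semicontinuity of the energy is needed, at both ends of the time interval. In particular, we never have to show that no energy escapes to spatial infinity, or that the approximate initial velocities converge.

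These steps adapt known ideas. Extracting subsequences at a fixed time goes back to Landes and Mustonen \cite{lm87} and Hirano \cite{hirano89}; see Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{kr19}. Rakotoson and Temam \cite{rt01} deduced strong compactness from weak convergence at almost every time in a Hilbert space setting, and Proposition \ref{pro:compact} is a nonlinear analogue. Its use of a positive part is borrowed from the proof of the Brezis-Lieb lemma \cite{bl83}. The convexity inequality \eqref{eq:forward} is one half of the argument by which Alt and Luckhaus \cite{al83} proved their chain rule, and finite differences were applied to the $p$-NS equations in \cite{fllx23}. What we contribute is the arrangement that makes these few ingredients sufficient.

Section \ref{sec:prelim} contains the definition of weak solutions and the textbook facts we rely on. Section \ref{sec:exist} carries out the three steps and ends with the existence result, Theorem \ref{thm:main}.

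\section{Notations and weak solutions}\label{sec:prelim}

Throughout, $1/p+1/q=1$ and
\begin{gather}\label{eq:range}
p>1,\qquad p(p-1)\ge d\ge 2.
\end{gather}
This holds whenever $p\ge d\ge 2$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\la\cdot,\cdot\ra$ for the integral over $\R^d$ of the Euclidean product of two vector or matrix fields, and $Q_T=\R^d\times(0,T)$. Our conventions are $(a\otimes c)_{ij}=a_ic_j$ and $(\nabla w)_{ij}=\partial_iw_j$.

For a vector or matrix $a$, let $a_p=|a|^{p-2}a$. Then $|a_p|^q=|a|^p$, and $(a_p-c_p)\cdot(a-c)>0$ for $a\ne c$ because $|\cdot|^p$ is strictly convex. Define the Lagrangian, the energy and the momentum flux of a field $w$ by
\[
L(w)=\frac1p\|w\|_p^p,\qquad H(w)=\frac1q\|w\|_p^p,\qquad S(w)=w\otimes w_p-\nu(\nabla w)_p .
\]
Young's inequality $a_p\cdot c\le \frac1q|a|^p+\frac1p|c|^p$ gives
\begin{gather}\label{eq:young}
H(u)\ge\la u_p,w\ra-L(w),\quad\text{with equality if } w=u.
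\end{gather}

The following is the notion of solution in \cite[Definition 2]{ll18}.

\begin{definition}\label{def:weak}
Let $v_0\in L^p(\R^d;\R^d)$. A field $v$ is a global weak solution of \eqref{eq:pNS} if
\begin{itemize}
\item[(i)] $v\in L^\infty(0,T;L^p)\cap L^p(0,T;W^{1,p})$ for all $T>0$, and $\nabla\cdot v=0$ in distributions;
\item[(ii)] $\int_0^{T-h}\|v(t+h)-v(t)\|_p^p\,dt\to0$ as $h\to0^+$, for all $T>0$;
\item[(iii)] for all $\varphi\in C_c^\infty(\R^d\times[0,\infty);\R^d)$ with $\nabla\cdot\varphi=0$,
\[
\int_0^\infty\big(\la v_p,\partial_t\varphi\ra+\la S(v),\nabla\varphi\ra\big)\,dt+\la (v_0)_p,\varphi(0)\ra=0.
\]
\end{itemize}
\end{definition}

Let $\cU$ be the space of divergence free fields in $C_c^\infty(\R^d;\R^d)$, and let $V$ be its closure in $W^{1,p}$. The space $V$ is separable and reflexive. Since (iii) sees $(v_0)_p$ only through its action on $\cU$, the relevant initial energy is
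\begin{gather}\label{eq:H0}
H_0:=\sup_{w\in V}\big(\la (v_0)_p,w\ra-L(w)\big).
\end{gather}
By \eqref{eq:young}, $0\le H_0\le H(v_0)$, and $H_0=H(v_0)$ if $v_0$ lies in the $L^p$ closure of $\cU$. With this choice we need not assume that $v_0$ is divergence free.

Besides the theorems of Peano and Rellich and the Gagliardo-Nirenberg inequality, we use three standard facts. In the first two, $1<r<\infty$; see \cite{brezis11}.
\begin{itemize}
\item[(F1)] If $f_n$ is bounded in $L^r$ and $f_n\to f$ a.e., then $f_n\rightharpoonup f$ in $L^r$.
\item[(F2)] If $f_n\rightharpoonup f$ in $L^r$ and $\limsup\|f_n\|_{L^r}\le\|f\|_{L^r}$, then $f_n\to f$ in $L^r$.
\item[(F3)] Let $L$ be differentiable and strictly convex on a finite dimensional space $X$, with $L(w)/|w|\to\infty$ as $|w|\to\infty$. Then $L^*(m)=\sup_{w\in X}(m(w)-L(w))$ is $C^1$ on $X'$, and $DL^*$ is the inverse of $DL$ \cite[Sections 25--26]{rock70}.
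\end{itemize}

\begin{lmm}\label{lmm:transport}
For $w\in V$,
\[
\|w\otimes w_p\|_q^q\le C\|\nabla w\|_p^{d/(p-1)}\|w\|_p^{(p^2-d)/(p-1)},\qquad \la w\otimes w_p,\nabla w\ra=0.
\]
\end{lmm}

\begin{proof}
We have $\|w\otimes w_p\|_q^q=\|w\|_{pq}^{pq}$, so the estimate is the Gagliardo-Nirenberg inequality $\|w\|_{pq}\le C\|\nabla w\|_p^{\theta}\|w\|_p^{1-\theta}$ with $\theta=d/p^2<1$. For $w\in\cU$,
\[
\la w\otimes w_p,\nabla w\ra=\frac1p\int_{\R^d}w\cdot\nabla|w|^p\,dx=0.
\]
This identity extends to $V$ by continuity, since $V$ embeds in $L^{pq}$.
\end{proof}

\section{Existence of weak solutions for $p$-NS in $\R^d$}\label{sec:exist}

Fix $v_0\in L^p(\R^d;\R^d)$, and finite dimensional spaces $V_1\subset V_2\subset\dots\subset\cU$ whose union is dense in $V$.

\subsection{Galerkin approximation and uniform estimates}

\begin{pro}\label{pro:galerkin}
For each $n$ there is $v^n\in C([0,\infty);V_n)$ such that, for all $t\ge0$,
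\begin{gather}
\la v^n_p(t),w\ra=\la (v_0)_p,w\ra+\int_0^t\la S(v^n),\nabla w\ra\,ds,\qquad w\in V_n,\label{eq:galerkin}\\
H(v^n(t))+\nu\int_0^t\|\nabla v^n\|_p^p\,ds\le H_0.\label{eq:energy}
\end{gather}
\end{pro}

\begin{proof}
Apply (F3) to the restriction of $L$ to $V_n$. Here $DL(u)=\la u_p,\cdot\ra$, and $L^*(DL(u))=H(u)$ by \eqref{eq:young}. Consider the ODE for $m(t)\in V_n'$,
\[
\dot m(w)=\la S(DL^*(m)),\nabla w\ra\quad(w\in V_n),\qquad m(0)=\la (v_0)_p,\cdot\ra.
\]
Its right-hand side is continuous, so Peano's theorem gives a solution on a maximal interval. Set $v^n=DL^*(m)$. Then $m=\la v_p^n,\cdot\ra$, which gives \eqref{eq:galerkin}. By Lemma \ref{lmm:transport},
\[
\frac{d}{dt}H(v^n)=\frac{d}{dt}L^*(m)=\dot m(v^n)=-\nu\|\nabla v^n\|_p^p .
\]
Since $L^*(m(0))\le H_0$ by \eqref{eq:H0}, we get \eqref{eq:energy}. Thus $v^n$ and $m$ stay bounded, and the solution is global.
\end{proof}

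By \eqref{eq:energy}, $v^n$ is bounded in $L^\infty(0,\infty;L^p)$ and in $L^p(0,T;V)$. Condition \eqref{eq:range} says that $d/(p-1)\le p$, so Lemma \ref{lmm:transport} bounds $v^n\otimes v^n_p$, and hence $S(v^n)$, in $L^q(Q_T)$. Passing to a diagonal subsequence, we have for every $T>0$
\begin{gather}\label{eq:weaklimits}
v^n\rightharpoonup v\ \text{ in } L^p(0,T;V),\qquad S(v^n)\rightharpoonup\sigma\ \text{ in }L^q(Q_T).
\end{gather}
Consequently, for \emph{every} $t\ge0$ and $w\in V$,
\begin{gather}\label{eq:momentum}
\lim_{n\to\infty}\la v_p^n(t),w\ra=\la (v_0)_p,w\ra+\int_0^t\la\sigma,\nabla w\ra\,ds.
\end{gather}
Indeed, this follows from \eqref{eq:galerkin} for $w\in\bigcup_kV_k$, and extends to $V$ because $v^n_p(t)$ is bounded in $L^q$. What remains is to show that the left side equals $\la v_p(t),w\ra$ for a.e.\ $t$, and that $\sigma=S(v)$.

\subsection{The compactness of the velocities}

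\begin{pro}\label{pro:compact}
For every ball $B$ and every $T>0$, $v^n\to v$ in $L^p(B\times(0,T))$.
\end{pro}

\begin{proof}
Fix $\delta>0$ and put
\[
f_{nk}(t)=\Big(\|v^n(t)-v^k(t)\|_{L^p(B)}^p-\delta\|\nabla v^n(t)\|_p^p-\delta\|\nabla v^k(t)\|_p^p\Big)_+ .
\]
These functions are uniformly bounded by \eqref{eq:energy}. We claim that $f_{nk}(t)\to0$ for each $t$ as $n,k\to\infty$.

Otherwise, $f_{n_jk_j}(t)\ge c>0$ for some $t$ and some $n_j,k_j\to\infty$. Positivity of $f_{n_jk_j}(t)$ forces $v^{n_j}(t)$ and $v^{k_j}(t)$ to be bounded in $V$. By Rellich's theorem we may assume that they converge weakly in $V$, strongly in $L^p_{loc}$ and a.e., to limits $u,\tilde u\in V$. By (F1) and \eqref{eq:momentum}, $\la u_p,w\ra=\la\tilde u_p,w\ra$ for all $w\in V$. Taking $w=u-\tilde u$, we get $u=\tilde u$ from strict monotonicity. Hence $\|v^{n_j}(t)-v^{k_j}(t)\|_{L^p(B)}\to0$, a contradiction.

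Dominated convergence now gives $\int_0^Tf_{nk}\,dt\to0$, so by \eqref{eq:energy}
\[
\limsup_{n,k\to\infty}\int_0^T\|v^n-v^k\|_{L^p(B)}^p\,dt\le 2\delta H_0/\nu.
\]
As $\delta$ is arbitrary, $v^n$ is Cauchy in $L^p(B\times(0,T))$. Its limit is $v$ by \eqref{eq:weaklimits}.
\end{proof}

Pass to a further subsequence so that $v^n\to v$ a.e.\ in $\R^d\times(0,\infty)$. Let $I\subset(0,\infty)$ be a set of full measure on which $v(t)\in V$ and $v^n(t)\to v(t)$ a.e.\ in $\R^d$. Applying (F1) in \eqref{eq:momentum} and Fatou's lemma in \eqref{eq:energy}, we obtain for $t\in I$
\begin{gather}
\la v_p(t),w\ra=\la (v_0)_p,w\ra+\int_0^t\la\sigma,\nabla w\ra\,ds,\qquad w\in V,\label{eq:limit}\\
H(v(t))+\nu\limsup_{n\to\infty}\int_0^t\|\nabla v^n\|_p^p\,ds\le H_0.\label{eq:upper}
\end{gather}
By (F1) again, $v^n\otimes v_p^n\rightharpoonup v\otimes v_p$ in $L^q(Q_T)$, and therefore
\begin{gather}\label{eq:viscous}
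\nu(\nabla v^n)_p\rightharpoonup v\otimes v_p-\sigma\quad\text{in }L^q(Q_T).
\end{gather}

\subsection{Convergence of the gradients and identifying $\sigma$}

\begin{pro}\label{pro:flux}
For every $T>0$, $\nabla v^n\to\nabla v$ in $L^p(Q_T)$. Moreover, $\sigma=S(v)$.
\end{pro}

\begin{proof}
Let $D=\limsup_n\int_0^T\|\nabla v^n\|_p^p\,dt$. For $h>0$ and $t,t+h\in I$, \eqref{eq:young} and \eqref{eq:limit} with $w=v(t)$ give
\begin{gather}\label{eq:forward}
H(v(t+h))-H(v(t))\ge\la v_p(t+h)-v_p(t),v(t)\ra=h\la\sigma^h(t),\nabla v(t)\ra,
\end{gather}
where $\sigma^h(t)=\frac1h\int_t^{t+h}\sigma\,ds$. Integrate over $t\in(0,T)$ and divide by $h$:
\begin{gather}\label{eq:averaged}
\int_0^T\la\sigma^h,\nabla v\ra\,dt\le\frac1h\int_T^{T+h}H(v)\,dt-\frac1h\int_0^hH(v)\,dt.
\end{gather}
By \eqref{eq:upper}, the first average on the right is at most $H_0-\nu D$. For the second, \eqref{eq:young} and \eqref{eq:limit} show that for each $w\in V$,
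\[
H(v(t))\ge\la v_p(t),w\ra-L(w)\longrightarrow\la (v_0)_p,w\ra-L(w)\qquad(t\to0,\ t\in I).
\]
Taking the supremum over $w$, we find $\liminf_{h\to0}\frac1h\int_0^hH(v)\,dt\ge H_0$. Since $\sigma^h\to\sigma$ in $L^q(Q_T)$, letting $h\to0$ in \eqref{eq:averaged} yields $\int_0^T\la\sigma,\nabla v\ra\,dt\le-\nu D$.

Now use $\la v\otimes v_p,\nabla v\ra=0$ from Lemma \ref{lmm:transport}, then \eqref{eq:viscous}, and then Young's inequality:
\[
D\le\frac1\nu\int_0^T\la v\otimes v_p-\sigma,\nabla v\ra\,dt
=\lim_{n\to\infty}\int_0^T\la(\nabla v^n)_p,\nabla v\ra\,dt
\le\frac Dq+\frac1p\int_0^T\|\nabla v\|_p^p\,dt.
\]
Thus $D\le\int_0^T\|\nabla v\|_p^p\,dt$, and (F2) gives $\nabla v^n\to\nabla v$ in $L^p(Q_T)$. A subsequence converges a.e., so (F1) and \eqref{eq:viscous} give $\nu(\nabla v)_p=v\otimes v_p-\sigma$.
\end{proof}

\subsection{Global weak solutions}

\begin{thm}\label{thm:main}
Let $\nu>0$ and $p\ge d\ge2$, or more generally let $p$ and $d$ satisfy \eqref{eq:range}. For every $v_0\in L^p(\R^d;\R^d)$, the $p$-NS equations \eqref{eq:pNS} in $\R^d$ have a global weak solution.
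\end{thm}

\begin{proof}
We check Definition \ref{def:weak} for the field $v$ constructed above. Condition (i) follows from \eqref{eq:weaklimits} and \eqref{eq:upper}, since the elements of $V$ are divergence free. Condition (ii) holds for every function in $L^p(Q_T)$, by continuity of translations.

For (iii), take $w=\partial_t\varphi(t)\in\cU$ in \eqref{eq:limit} and integrate over $t$. Fubini's theorem and $\int_s^\infty\partial_t\varphi\,dt=-\varphi(s)$ give
\[
\int_0^\infty\la v_p,\partial_t\varphi\ra\,dt=-\la (v_0)_p,\varphi(0)\ra-\int_0^\infty\la\sigma(s),\nabla\varphi(s)\ra\,ds.
\]
By Proposition \ref{pro:flux}, $\sigma=S(v)$, so this is (iii).
\end{proof}

\begin{rmk}
The solution satisfies the energy equality
\[
H(v(T))+\nu\int_0^T\|\nabla v\|_p^p\,dt=H_0\qquad\text{for a.e. }T>0.
\]
The inequality $\le$ is \eqref{eq:upper} combined with Proposition \ref{pro:flux}. For $\ge$, let $h\to0$ in \eqref{eq:averaged} at a Lebesgue point $T$ of $H(v(\cdot))$, and use $\la S(v),\nabla v\ra=-\nu\|\nabla v\|_p^p$.
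\end{rmk}

\begin{rmk}
For the no-slip problem in an arbitrary open set $\Omega$, let $\cU$ consist of the divergence free fields in $C_c^\infty(\Omega;\R^d)$, extended by zero. The proof is unchanged. One may also replace $\nabla v$ by its symmetric part $\mathcal{D}v$ in the viscous term. Then \eqref{eq:energy}, \eqref{eq:upper}, \eqref{eq:viscous} and Proposition \ref{pro:flux} hold with $\mathcal{D}$ in place of $\nabla$, and Korn's inequality $\|\nabla w\|_p\le C\|\mathcal{D}w\|_p$ on $V$ supplies the gradient bounds. This recovers the existence result of \cite{fllx23}.
\end{rmk}

\end{document}
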